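\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\Qh}{\widehat{\mathcal{Q}}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfS}{\mathsf{S}}
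\newcommand{\End}{\mathrm{End}}

\title{A Torelli theorem for determinantal quartic 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every smooth curve $C\subset\PP^3$ of degree 10 and genus 11 gives rise to a Fano 3-fold $Y_C$, which is a linear determinantal quartic or a limit of such quartics. We prove that $Y_C$ is always GIT stable, and that $Y_C$ and the abstract curve $C$ determine each other. This identifies a Brill--Noether locus in genus 11 with an open subset of the normalized Kirwan blow-up of the moduli space of determinantal quartics, and answers questions of Leal, Lozano Huerta and Vite. We also show that this moduli space is stably rational, and that $Y_C$ is K-stable whenever $C$ lies on no singular cubic surface.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Some Fano threefolds have moduli that can be traded for moduli of curves. Intersections of two quadrics in $\PP^5$ correspond to curves of genus 2, and cubic threefolds with one node correspond to curves of genus 4. This paper establishes such a correspondence for linear determinantal quartics.

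\medskip\noindent
Let $\mathcal F\subset\PP^{69}$ be the closure of the set of determinants of $4\times4$ matrices of linear forms on $\PP^4$, and let $\MM=\mathcal F/\!/SL_5$. Let $\HH$ be the Hilbert scheme of smooth connected curves of degree 10 and genus 11 in $\PP^3$. Leal, Lozano Huerta and Vite \cite{LLV} study $\mathcal F$ through the blow-ups of $\PP^3$ along these curves. There are three types of curves, and the quartic surfaces through $C\in\HH$ produce a threefold $Y_C$ of the corresponding type (Section \ref{s:threefolds}):
\begin{itemize}
\item if $C$ is arithmetically Cohen--Macaulay (ACM), then $Y_C$ is a linear determinantal quartic;
\item if $C$ is \textit{semicanonical}, meaning $\omega_C\cong\OO_C(2)$, then $Y_C$ is a double cover of a smooth quadric;
\item if $C$ lies on a cubic surface, then $Y_C$ is a quartic with a triple point.
\end{itemize}

\medskip\noindent
The stated goal of \cite{LLV} is to understand $\MM$, and \cite[Rem. 3.10]{LLV} leaves three questions open. Are the quartics of the third type GIT semistable? Is the map $C\mapsto Y_C$ to moduli defined for every $C$? Does it depend only on the abstract curve, and does it identify $\MM$ with the locus $\MM^3_{11,10}$ of curves of genus 11 with a $g^3_{10}$?

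\medskip\noindent
The last question needs an adjustment, because all semicanonical curves go to one point of $\MM$, the square of a smooth quadric. Let $\Mh$ be the normalization of the strict transform of $\MM$ in the Kirwan blow-up at this point. Let $N\subset M_{11}$ be the locus of curves that admit an embedding of degree 10 in $\PP^3$. Our main result has no genericity assumption.

\begin{maintheorem}\label{A}
The threefold $Y_C$ is GIT stable for every $C\in\HH$. Two threefolds $Y_C$ and $Y_{C'}$ are isomorphic if and only if $C$ and $C'$ are isomorphic as abstract curves. The assignment $C\mapsto Y_C$ induces an open immersion
$$N\hookrightarrow\Mh.$$
\end{maintheorem}

\noindent
For a double quadric, stability refers to the branch surface. The threefold $Y_C$ is built from an embedding of $C$, so the central problem is to find all such embeddings. We determine the Brill--Noether scheme of every $C\in\HH$.

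\begin{maintheorem}\label{B}
Let $C\in\HH$ and $L=\OO_C(1)$. The scheme $W^3_{10}(C)$ has length two and is supported on $\{L,K_C-L\}$. The reduced substack $\mathcal N\subset\MM_{11}$ with coarse space $N$ is open in $\MM^3_{11,10}$, smooth and irreducible of dimension $25$. The universal Brill--Noether scheme $\mathcal W\to\mathcal N$ is a flat double cover, branched along the divisor of semicanonical curves.
\end{maintheorem}

\noindent
The two theorems fit into the following diagram.
$$\xymatrix{\HH\ar[r]&\mathcal W\ar[r]^{2:1}&\mathcal N\ar[r]&N\ \ar@{^{(}->}[r]&\Mh\ar[r]&\MM}$$

\noindent
For curves on no cubic surface, the proof of Theorem \ref{B} uses vector bundles on a quartic surface through $C$. The Picard groups of these surfaces jump when $C$ is special. We avoid this by working on the \textit{generic} quartic through $C$, over a function field, whose Picard group has rank two for every such $C$.

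\begin{maincor}\label{C}
The moduli space $\MM$ is stably rational.
\end{maincor}

\noindent
The correspondence is also compatible with K-moduli.

\begin{maintheorem}\label{D}
If $C\in\HH$ lies on no singular cubic surface, then $Y_C$ is K-stable. These curves form an open subset of $N$ whose complement has codimension at least two. It embeds as an open subset of the normalization of the closure of the K-stable determinantal quartics in the K-moduli space.
\end{maintheorem}

\noindent
We do not describe the complement of $N$ in $\Mh$, and we do not decide K-stability for curves on singular cubics.

\subsection*{Related results}
\noindent
The Sarkisov link attached to a general $C\in\HH$ appears in \cite{BL}. The three types of curves, and the birational geometry for a general curve of each type, come from \cite{Vite,LLV}; see also \cite{Keem} for the Hilbert scheme. We reprove the trichotomy in order to include singular cubics. Keneshlou and Schreyer \cite{KS} study the general curve of genus 11 with a $g^3_{10}$ through its twenty pencils of degree 6.

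\noindent
Our use of vector bundles follows Lazarsfeld \cite{Laz}, Donagi--Morrison \cite{DM} and Reider \cite{Reider}. The use of discrepancies in GIT follows Hacking \cite{Hac}. Park's criterion \cite{Park} also gives the stability of quartics with $cA_1$ points and ordinary triple points; our direct argument covers the worse triple points that occur here. Smooth quartics and smooth double quadrics are K-stable by \cite{Fuj,Der}, and Theorem \ref{D} uses the method of Abban and Zhuang \cite{AZ,AZ2}. For curves on a cubic, our description of $Y_C$ differs from that of \cite{LLV} (Remark \ref{planes}).

\subsection*{Organization}
\noindent
Section \ref{s:prelim} fixes notation. Sections \ref{s:curves} and \ref{s:threefolds} describe the curves in $\HH$ and their threefolds. Section \ref{s:BN} proves Theorem \ref{B}, Section \ref{s:moduli} proves Theorem \ref{A} and Corollary \ref{C}, and Section \ref{s:K} proves Theorem \ref{D}.

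\section{Preliminaries}\label{s:prelim}

\noindent
The ground field is $\CC$. For $C\in\HH$ we write $L=\OO_C(1)$, $K=K_C$ and $X=Bl_C\PP^3$. If $H$ is the hyperplane class and $E$ the exceptional divisor, then $-K_X=4H-E$ and
\begin{equation}\label{numbers}
(-K_X)^3=4,\qquad (-K_X)^2\cdot H=6.
\end{equation}

\noindent
A singular point of a threefold hypersurface, isolated or not, has \textit{type $cA_1$} if the quadratic part of its equation has rank at least 3. It has \textit{type $cA_2$} if the quadratic part has rank 2 and the cubic part is not identically zero on its kernel. For singularities of pairs and inversion of adjunction we refer to \cite{KM}.

\subsection{The Kirwan blow-up}
The squares $q^2$ of smooth quadrics form a closed orbit $O$ in the semistable locus of $\PP^{69}$. Its normal space at $q^2$ is $H^0(Q,\OO_Q(4))$, where $Q=\{q=0\}$. The blow-up along $O$ has a projective GIT quotient $\Qh$ \cite{Kir,Rei}. Stable quartics remain stable on the blow-up. A point $(q,[b])$ of the exceptional divisor is stable if $b\in H^0(Q,\OO_Q(4))$ is stable under $SO_5$, and we regard it as the double cover $y^2=b$ of $Q$. Two of these stable threefolds give the same point of $\Qh$ exactly when they are isomorphic. The variety $\Mh$ is the normalization of the strict transform of $\MM$ in $\Qh$.

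\subsection{Lazarsfeld--Mukai bundles}
Let $S$ be a smooth projective surface over a field containing $\CC$, with $H^1(\OO_S)=0$. Let $A$ be a line bundle of degree $d$ on a smooth curve $C\subset S$, generated by a space of sections $U$. Let $\EE$ be the dual of the kernel of $U\otimes\OO_S\to A$. Then $\EE$ is a vector bundle with $c_1=C$, $c_2=d$ and $H^0(\EE^*)=0$, and there is an exact sequence \cite{Laz}
\begin{equation}\label{LM}
0\to U^*\otimes\OO_S\to\EE\to\OO_C(C)\otimes A^{-1}\to0.
\end{equation}

\begin{lem}\label{quot}
Suppose that $\OO_C(C)\otimes A^{-1}$ has a non-zero section. If $G\neq0$ is a torsion-free quotient of $\EE$, then $\det G$ is nef and non-trivial.
\end{lem}
\begin{proof}
By \eqref{LM}, $\EE$ is globally generated outside a finite set. So are $G$ and $\det G$, hence $\det G$ is nef. If $\det G$ were trivial, general sections would trivialize $G^{**}$, which contradicts $H^0(\EE^*)=0$.
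\end{proof}

\section{The three types of curves}\label{s:curves}

\noindent
This section describes every curve in $\HH$. Let $D_1\subset\HH$ be the locus of semicanonical curves, and $D_2\subset\HH$ the locus of curves on a cubic surface. Both are non-empty \cite[\S2]{LLV}.

\medskip\noindent
A smooth curve of degree 10 on a quadric has genus $0,7,12,15,16$ or $36$, so no $C\in\HH$ lies on a quadric. Castelnuovo's bound for degree 10 in $\PP^4$ is 9. Therefore $h^0(L)=h^0(K-L)=4$.

\begin{prop}\label{types}
Every $C\in\HH$ satisfies $h^0(\II_C(4))=5$, and exactly one of the following holds.
\begin{enumerate}[(1)]
\item[(0)] $C$ is ACM, with resolution $0\to\OO(-5)^4\to\OO(-4)^5\to\II_C\to0$.
\item $C\in D_1$, and there is an exact sequence $0\to\OO(-2)\to\mathcal G(1)\to\II_C(4)\to0$, where $\mathcal G$ is a null-correlation bundle.
\item $C\in D_2$, and a complete intersection $\Gamma=\{f_3=f_4=0\}$ of type $(3,4)$ links $C$ to a curve $R$. In suitable coordinates, the ideal of $R$ is $(xz,xw,yz,yw)$ or $(x^2,xy,y^2,xz-yw)$.
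\end{enumerate}
\end{prop}
\begin{proof}
Riemann--Roch gives $h^0(\II_C(4))=5+h^1(\II_C(4))$.

Suppose that $C$ lies on a cubic $f_3$, which is necessarily irreducible. Some quartic $f_4$ through $C$ is not a multiple of $f_3$. The residual curve $R$ has degree 2 and genus $-1$. It is therefore a pair of skew lines or a double line with the stated ideal, and its Hartshorne--Rao module is $\CC$ in degree 0 \cite{Mig}. By liaison, the module of $C$ is $\CC$ in degree 3. Thus $C$ is not ACM, and $h^0(2L)=10$ shows that $C\notin D_1$.

Suppose that $C$ lies on no cubic. Since $\chi(\II_C(3))=0$ and $3L$ is non-special, $H^1(\II_C(3))=0$. If $2L\ne K$, then $\II_C(2)$ has no cohomology either. In this case $\II_C$ is 4-regular and $H^1(\II_C(n))=0$ for all $n$, which gives (0). If $2L=K$, the Serre construction gives a rank 2 bundle
$$0\to\OO(-3)\to\mathcal G\to\II_C(3)\to0$$
with $c_1=0$, $c_2=1$ and no sections. Such a bundle is a null-correlation bundle \cite[Ch. II, \S4.3]{OSS}. In particular, $\mathcal G(1)$ is generated by its 5-dimensional space of sections.
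\end{proof}

\begin{prop}\label{hilb}
The scheme $\HH$ is smooth and irreducible of dimension $40$, and $D_1,D_2$ are disjoint irreducible divisors in it.
\end{prop}
\begin{proof}
For $0\le p\le3$, the group $H^q(\II_C(4-p))$ vanishes unless $q\in\{p-1,p\}$. By Beilinson's theorem \cite{Bei}, $\II_C(4)$ has a two-term resolution by sums of the bundles $\Omega^p(p)$. There are no higher Ext groups between these bundles. Hence $H^1(N_{C/\PP^3})=\mathrm{Ext}^2(\II_C,\II_C)=0$, and $\HH$ is smooth of dimension 40.

The ACM curves are parametrized by an open set of matrices. Choosing $\mathcal G$ and then a section of $\mathcal G(3)$ shows that $D_1$ is irreducible of dimension $5+34$. Choosing $R$, $f_3$ and $f_4$ in turn shows that $D_2$ is irreducible of dimension $8+11+20$. Thus the ACM curves are dense.
\end{proof}

\noindent
The next lemma is the source of stability for curves on a cubic.

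\begin{lem}\label{klt}
Let $C\in D_2$ and $S=\{f_3=0\}$. Then $S$ has only rational double points, and the pair $(S,\frac14\Gamma)$ is klt. If $S$ is smooth, then $R$ is reduced.
\end{lem}
\begin{proof}
We use the classification of cubic surfaces \cite{BW}. If $S$ is not normal, it is a projection of a cubic surface in $\PP^4$. The curve $C$ lifts to that surface, which contradicts $h^0(L)=4$. If $S$ is a cone over a smooth cubic, consider its resolution, with section $\sigma^2=-3$ and fiber $f$. The strict transform of $C$ has class $a\sigma+10f$ with $10-3a\in\{0,1\}$. Then $a=3$ and the genus is 12, a contradiction. Hence the singular points of $S$ are of types $A_k$ with $k\le5$, $D_4$, $D_5$ or $E_6$.

We claim that every exceptional curve has coefficient at most 3 in the pull-back of $\Gamma$ to the minimal resolution. The strict transform of a smooth branch through a singular point meets exactly one exceptional curve, transversally, and that curve has multiplicity one in the fundamental cycle. The branch contributes the corresponding column of the inverse Cartan matrix. Except in type $E_6$, the entries of this column are at most $3/2$. For an end curve of $A_k$ they are less than 1.

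Suppose that $R$ is reduced. An $E_6$ cubic contains only one line, so this type does not occur. At most two branches of $\Gamma$ pass through any point, and the claim follows.

Suppose that $R=2\ell$. Then $f_3\equiv\lambda(z,w)(xz-yw)$ modulo $(x,y)^2$, with $\lambda$ linear and non-zero. So $S$ has exactly one singular point on $\ell$. We may assume $\lambda=z$, and in the chart $w=1$ the quadratic part of $f_3$ is $-yz+q(x,y)$. It has rank at least 2, and the direction of $\ell$ is not in its kernel. The point is thus of type $A_k$, and $\ell$ meets an end curve. The coefficients are integers less than $2+3/2$. Away from $\ell$, the Cartier divisor $\Gamma$ is smooth and so avoids the singular points of $S$. This proves the claim.

Consider now the pull-back of $\frac14\Gamma$. Off the exceptional curves it has multiplicity at most $3/4$. At a point of an exceptional curve, the other components meet that curve with total local intersection number at most $3/4$. Inversion of adjunction shows that the pair is klt.
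\end{proof}

\section{The threefolds $Y_C$}\label{s:threefolds}

\noindent
This section determines the singularities of $Y_C$ for every $C\in\HH$.

\begin{definition}
If $C\notin D_2$, then $-K_X$ is base-point free and big, and $Y_C$ is the anticanonical model of $X$. If $C\in D_2$, then $Y_C\subset\PP^4$ is the closure of the image of the rational map given by $|-K_X|$.
\end{definition}

\subsection{ACM curves}
Write $\PP^3=\PP(U_1)$ for the space of lines in $U_1$. Let $V=H^0(\II_C(4))$, and let $U_2$ be the space of linear syzygies. The resolution of $\II_C$ is a bilinear map $T:U_1\times U_2\to V$. Each $\lambda\in V^*$ gives a $4\times4$ matrix $T_\lambda=\lambda\circ T$.

\begin{prop}\label{acm}
If $C$ is ACM, then $Y_C=\{\det T_\lambda=0\}\subset\PP(V^*)$, and all its singular points have type $cA_1$.
\end{prop}
\begin{proof}
Since $C$ is a local complete intersection,
$$X=\mathrm{Proj}\,\mathrm{Sym}\,\II_C(4)=\{(a,\lambda):T_\lambda(a,\cdot)=0\}.$$
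The fibers of $X\to\PP(V^*)$ are linear spaces. By \eqref{numbers}, this map is birational onto a quartic, which must be $\{\det T_\lambda=0\}$. It is an isomorphism over the points of corank 1. A point of corank at least 3 would have the strict transform of a plane in its fiber, contrary to $(-K_X)^2\cdot H=6$.

Near a point of corank 2, the quartic is $\{\det M=0\}$ and $X=\{aM=0\}$, where $M$ is a $2\times2$ matrix vanishing at the point. Smoothness of $X$ says that $d(aMb)\ne0$ for all non-zero vectors $a,b$. The annihilator of the image of $dM$ therefore contains no tensor of rank one. So it is zero, or it is spanned by a tensor of rank two. In both cases the quadratic form $\det(dM)$ has rank at least 3. The quartic is thus normal, and it is the anticanonical model.
\end{proof}

\begin{prop}\label{dual}
If $C$ is ACM, then $K-L$ embeds $C$ as an ACM curve $C^+\in\HH$, and $Y_{C^+}\cong Y_C$. Under $(L,K-L)$, the curve $C$ is the subscheme $\{T(a,b)=0\}$ of $\PP(U_1)\times\PP(U_2)$.
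\end{prop}
\begin{proof}
Dualizing the resolution gives
\begin{equation}\label{dualres}
0\to\OO(-5)\to V^*\otimes\OO(-1)\to U_2^*\otimes\OO\to\omega_C(-1)\to0.
\end{equation}
Hence $U_2^*=H^0(K-L)$, and $\{T(a,b)=0\}=\mathrm{Proj}\,\mathrm{Sym}\,\omega_C(-1)\cong C$. The scheme-theoretic fibers of $C\to\PP(U_2)$ are linear spaces, hence empty or reduced points. So this map is an embedding, with image $C^+$.

The same scheme is the projectivization of the cokernel of $V^*\otimes\OO(-1)\to U_1^*\otimes\OO$ on $\PP(U_2)$. This cokernel is locally cyclic, so $C^+$ is cut out by the maximal minors. By the Hilbert--Burch theorem, $C^+$ is ACM and its tensor is the transpose of $T$. Transposition does not change the determinant.
\end{proof}

\subsection{Semicanonical curves}

\begin{prop}\label{semi}
If $C\in D_1$, then $Y_C$ is a double cover of a smooth quadric $Q\subset\PP^4$ branched along a quartic section $B$. All singular points of $Y_C$ have type $cA_1$, and $(Q,B)$ is log canonical.
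\end{prop}
\begin{proof}
The projectivization of $\mathcal G(1)$ is the variety of pairs $p\in\ell$, where $\ell$ is a line isotropic for a symplectic form. Its tautological system makes it a $\PP^1$-bundle over the smooth quadric $Q$ of isotropic lines. By Proposition \ref{types}, $X$ is a divisor of class $\OO_Q(1)+2H$ in this bundle, and $-K_X$ is the pull-back of $\OO_Q(1)$. Locally over $Q$ we can write
$$X=\{\alpha s^2+2\beta st+\gamma t^2=0\}.$$
This maps birationally onto $\{y^2=\beta^2-\alpha\gamma\}$, and isomorphically away from $\{\alpha=\beta=\gamma=0\}$.

At a point of the latter set, smoothness of $X$ says that $s^2d\alpha+2st\,d\beta+t^2d\gamma\neq0$ for all $(s:t)$. So the image of $d(\alpha,\beta,\gamma)$ is either $\CC^3$ or a plane that is not tangent to the cone $\beta^2=\alpha\gamma$. The quadratic part of $\beta^2-\alpha\gamma$ thus has rank at least 2. Hence the double cover has only $cA_1$ points, so it is normal and equals $Y_C$. The singular points of $B$ have the form $uv+g(w)=0$ and are log canonical. The Hurwitz formula gives the degree of $B$.
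\end{proof}

\subsection{Curves on a cubic surface}

\begin{prop}\label{cubic}
If $C\in D_2$, then
$$Y_C=\{x_0f_3(x_1,\dots,x_4)+f_4(x_1,\dots,x_4)=0\}.$$
It has a triple point at $o=(1:0:0:0:0)$, and its other singular points have type $cA_1$ or $cA_2$. If $S=\{f_3=0\}$ is smooth, then $o$ is an ordinary triple point and type $cA_2$ does not occur.
\end{prop}
\begin{proof}
The basis $-f_4,x_1f_3,\dots,x_4f_3$ of $H^0(\II_C(4))$ gives the equation. A singular point other than $o$ lies over a point $q\in\Gamma$. We have $\mathrm{mult}_q\Gamma\le3$, and $\mathrm{mult}_q\Gamma\le2$ if $S$ is smooth (Lemma \ref{klt}).

If $S$ were singular at $q$, then $\{f_4=0\}$ would be smooth at $q$, and $Y_C$ would be smooth at the point. So we may take local coordinates with $f_3=z$ and $f_4=g(x,y)+zg'$. The equation becomes $z(x_0+g')+g(x,y)$, where $g$ is the local equation of $\Gamma$ in $S$. The statement follows.
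\end{proof}

\begin{rmk}\label{planes}
If $R$ is reduced, the cones over its two lines are planes in $Y_C$ that meet only at $o$. Neither of them can be $\mathbb Q$-Cartier. So the quartic image of $X$ under $|-K_X|$ is not $\mathbb Q$-factorial, contrary to \cite[Thm. 5.15 (4)]{LLV}.
\end{rmk}

\section{Linear series of degree 10 and dimension 3}\label{s:BN}

\noindent
This section proves Theorem \ref{B}. We first find the points of $W^3_{10}(C)$, and then its scheme structure.

\subsection{The generic quartic surface through $C$}
Assume that $C\notin D_2$. Let $k$ be the function field of $|\II_C(4)|\cong\PP^4$, and let $S\subset\PP^3_k$ be the generic quartic through $C$. It is smooth because $\II_C(4)$ is globally generated. It has $k$-points, namely the complex points of $C$.

\medskip\noindent
The surface $S$ is the generic fiber of the universal divisor in $X\times|-K_X|$. That divisor is a $\PP^3$-bundle over $X$. Hence $\mathrm{Pic}(S)$ is generated by $H$ and $C$. Put $H'=C-H$, so that $H'|_C=K-L$. We have
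\begin{equation}\label{lattice}
H^2=H'^2=4,\qquad H\cdot H'=6,\qquad (xH+yH')^2=4\big((x+y)^2+xy\big).
\end{equation}
Define the \textit{degree} of a sheaf $G$ with $c_1(G)=xH+yH'$ as
$$\deg G=\tfrac1{10}\,c_1(G)\cdot C=x+y.$$
By \eqref{lattice}, a non-zero nef class has positive degree, and a nef class of degree 1 is $H$ or $H'$.

\medskip\noindent
Since $k$ is not algebraically closed, a stable sheaf may have non-scalar endomorphisms. The following lemma controls them.

\begin{lem}\label{division}
Let $G$ be a torsion-free sheaf on $S$ of rank $r$, and write $\chi(G)=r+s$. Suppose that $\End(G)$ is a division algebra of dimension $e$ over $k$. Then
$$2rs-c_1(G)^2\le2e,$$
and $e$ divides $r$, $s$, $c_1(G)\cdot H$ and $c_1(G)\cdot H'$.
\end{lem}
\begin{proof}
The left side is $\chi(G,G)$, so the inequality follows from Serre duality. For a $k$-point $p$, the groups $\mathrm{Tor}_i(G,k(p))$ are vector spaces over $\End(G)$, and the alternating sum of their dimensions is $r$. Thus $e$ divides $r$. In the same way, $e$ divides
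$$\chi(G\otimes M)=r+s+c_1(G)\cdot M+rM^2/2$$
for every line bundle $M$.
\end{proof}

\begin{prop}\label{BN1}
If $C\notin D_2$, the only points of $W^3_{10}(C)$ are $L$ and $K-L$.
\end{prop}
\begin{proof}
Take a point of $W^3_{10}(C)$ and let $A$ be its base-point free part. Then $r=h^0(A)\ge4$ and $s=h^1(A)\ge4$. Let $\EE$ be the bundle \eqref{LM} on $S$ associated with $H^0(A)$. It has rank $r$, degree 2 and $\chi(\EE)=r+s$. By Lemma \ref{quot}, every non-zero torsion-free quotient of $\EE$ has positive degree.

\medskip\noindent
\textit{Step 1: a destabilizing sequence.}
If $\End(\EE)$ were a division algebra, Lemma \ref{division} would give $2rs-20\le2r$, which is false. So $\EE$ is not stable for the slope $\deg/\mathrm{rank}$. A saturated destabilizing subsheaf has positive degree, and so does its quotient. It therefore has degree 1 and rank at most $r/2$.

Choose a saturated subsheaf $\EE_1$ of positive degree and minimal rank. We get
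$$0\to\EE_1\to\EE\to\EE_2\to0,\qquad\deg\EE_1=\deg\EE_2=1,$$
with ranks $r_1\le r_2$. The class $c_1(\EE_2)$ is nef of degree 1. Hence
$$\{c_1(\EE_1),c_1(\EE_2)\}=\{H,H'\}.$$

\medskip\noindent
\textit{Step 2: both $\End(\EE_i)$ are division algebras.}
An injective endomorphism of a coherent sheaf on $S$ is invertible. Suppose that $\phi\in\End(\EE_i)$ is non-zero and not injective. If $i=1$, the kernel and image of $\phi$ have smaller rank than $\EE_1$. Both then have degree at most 0, which contradicts $\deg\EE_1=1$. If $i=2$, the image of $\phi$ is a quotient of $\EE$ and has positive degree. The quotient of $\EE_2$ by the saturation of this image is non-zero and torsion-free of degree at most 0, which is also impossible.

\medskip\noindent
\textit{Step 3: the numerical possibilities.}
Write $\chi(\EE_i)=r_i+s_i$ and $e_i=\dim_k\End(\EE_i)$. By Lemma \ref{division}, $e_i$ divides 4 and 6, and $r_is_i\le2+e_i$. So either $r_is_i\le3$, or $r_i=s_i=e_i=2$. We also have $r_1+r_2\ge4$, $s_1+s_2\ge4$ and $r_1\le r_2$. The only solutions are
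$$(r_1,s_1;r_2,s_2)=(2,2;2,2)\quad\text{and}\quad(1,3;3,1).$$

In the first case, the endomorphism algebra of the sheaf with $c_1=H$ is a quadratic field extension of $k$. Over $\bar k$, this sheaf splits into two conjugate sheaves of rank one. Each has the form $\II_Z(F)$, with $H\cdot F=2$ and $\chi(\II_Z(F))=2$. Then $F^2\ge0$, and $F$ is effective by Riemann--Roch. But an effective divisor of degree 2 on a smooth quartic surface has negative square. So this case does not occur.

In the second case $r=s=4$, so $\deg A=10$ and there were no base points. The sheaf $\EE_1$ is saturated of rank one in a vector bundle, hence it is $\OO_S(H)$ or $\OO_S(H')$. It has no non-zero map to a trivial bundle. By \eqref{LM}, it maps non-trivially to $K-A$. Comparing degrees gives $K-A=L$ or $K-A=K-L$ on $C_k$, and therefore on $C$.
\end{proof}

\subsection{Curves on a cubic surface}
Now let $C\in D_2$. We view $C$ on the minimal resolution $\tilde S$ of the cubic. By Lemma \ref{klt} this is a weak del Pezzo surface, with hyperplane class $h=-K_{\tilde S}$. Adjunction gives $C^2=30$. The class $M=C-2h$ satisfies
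$$M^2=2,\qquad M\cdot h=4,\qquad M|_C=K-L.$$

\begin{lem}\label{quadric}
The system $|M|$ gives a birational morphism onto a quadric surface. There are exactly two classes $F_1,F_2$ with $F_i^2=0$ and $M\cdot F_i=1$. They satisfy $F_1+F_2=M$ and $h\cdot F_i=2$, and we may assume that $|F_1|$ is a base-point free pencil of rational curves.
\end{lem}
\begin{proof}
The class $M$ is non-negative on $(-2)$-curves. If $\ell$ is a $(-1)$-curve, the Cauchy--Schwarz inequality in $h^\perp$ gives
$$M\cdot\ell\ge\tfrac43-\sqrt{\tfrac{10}3\cdot\tfrac43}>-1.$$
So $M$ is nef, hence base-point free, and $h^0(M)=4$. This gives the first statement.

Let $F_1$ be the pull-back of a ruling of the minimal resolution of the quadric, and let $F_2=M-F_1$. Suppose that $P\ne F_1$ satisfies $P^2=0$ and $M\cdot P=1$. The lattice $M^\perp$ is negative definite and contains $P-F_1$, so $P\cdot F_1\ge1$. It also contains $P+F_1-M$, whose square is $2P\cdot F_1-2\ge0$. Hence $P=F_2$.
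\end{proof}

\begin{prop}\label{BN2}
If $C\in D_2$, the only points of $W^3_{10}(C)$ are $L$ and $K-L$.
\end{prop}
\begin{proof}
The bundles $B_i=F_i|_C$ have degree 5, and $B_1+B_2=K-L$. We first show that they are the only points of $W^1_5(C)$.

Let $B$ be a line bundle of degree $d\le5$ generated by two sections, and let $\EE$ be the rank 2 bundle \eqref{LM} on $\tilde S$. Since $c_1^2-4c_2>0$, Bogomolov's theorem (see \cite{Reider}) gives
$$0\to\OO(C-P)\to\EE\to\II_Z(P)\to0,$$
with $C-2P$ in the positive cone. Thus $C\cdot P<15$ and $C\cdot P-P^2\le d\le5$. The Hodge index theorem gives $30P^2\le(C\cdot P)^2$, and it follows that $C\cdot P\le6$.

By Lemma \ref{quot}, $P$ is nef and non-zero. So both terms of $C\cdot P=2h\cdot P+M\cdot P$ are positive, and $h\cdot P\le2$. Also $0\le3P^2\le(h\cdot P)^2$ and $P^2\equiv h\cdot P\pmod2$. These conditions force $h\cdot P=2$ and $P^2=0$. Then $4+M\cdot P\le d\le5$, so $d=5$ and $P=F_i$ for some $i$. The map $\OO(C-P)\to\OO_C(C)\otimes B^{-1}$ is non-zero, and comparing degrees gives $B=B_i$.

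\medskip
Now let $A\in W^3_{10}(C)$. The base-point free pencil trick gives $h^0(A-B_1)+h^0(A+B_1)\ge8$. By Riemann--Roch,
$$h^0(A-B_1)+h^0(K-A-B_1)\ge3.$$
After replacing $A$ by $K-A$ if needed, we have $A-B_1\in W^1_5(C)$. Hence $A=K-L$ or $A=2B_1$.

Suppose that $A=2B_1$, and set $\rho=F_2-F_1$. The restriction map
$$H^0(\tilde S,h+\rho)\to H^0(C,K-2B_1)$$
is onto, because $H^1(K_{\tilde S}-2F_1)=H^1(2F_1)^*=0$. So $h^0(h+\rho)\ge4$. On a smooth elliptic curve in $|h|$ this class has degree 3, and therefore $\rho$ is effective. Since $h\cdot\rho=C\cdot\rho=0$, the divisor $\rho$ is disjoint from $C$. Thus $B_1=B_2$, and again $A=K-L$.
\end{proof}

\subsection{The scheme structure}

\begin{prop}\label{length}
For every $C\in\HH$, the scheme $W^3_{10}(C)$ has length two.
\end{prop}
\begin{proof}
The tangent space at $L$, and at $K-L$, is the annihilator of the image of the Petri map $H^0(L)\otimes H^0(K-L)\to H^0(K)$ \cite[Ch. IV, \S4]{ACGH}. If $C$ is ACM, this map is onto by \eqref{dualres}. If $C\in D_2$, liaison gives $\II_R/\II_\Gamma\cong\omega_C(-3)$. So $H^0(\II_R(n+3))\to H^0(\omega_C(n))$ is onto for all $n$. The ideal of $R$ is generated by quadrics, hence the Petri map is again onto. In both cases we get two reduced points.

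Let $C\in D_1$. The image of the Petri map is the hyperplane $H^0(\OO_{\PP^3}(2))\subset H^0(K)$. Hence $W^3_{10}(C)=\mathrm{Spec}\,\CC[t]/(t^n)$ with $n\ge2$. Suppose that $n\ge3$. Then $L$ has a second order deformation $\bar\partial+t\alpha+t^2\beta$, with $[\alpha]\neq0$ in $H^1(\OO_C)$, to which every section lifts. The annihilator of $[\alpha]$ in $H^0(K)$ is the space of quadrics. Lift the coordinates $x_i$ to $x_i+tu_i+t^2v_i$, so that
$$\bar\partial u_i=-\alpha x_i,\qquad\bar\partial v_i=-\alpha u_i-\beta x_i.$$
The sections $w_{ij}=x_iu_j-x_ju_i$ of $2L=K$ are holomorphic, and
$$\bar\partial(x_iv_j-x_jv_i)=-\alpha w_{ij}.$$
So $w_{ij}$ annihilates $[\alpha]$, and it is the restriction of a unique quadric.

The cubic relations $x_iw_{jl}+x_jw_{li}+x_lw_{ij}=0$ hold on $C$. They hold on $\PP^3$ too, because $C$ lies on no cubic. By exactness of the Koszul complex, $w_{ij}=x_i\lambda_j-x_j\lambda_i$ for linear forms $\lambda_i$. It follows that $u_i-\lambda_i=\phi x_i$ for a single smooth function $\phi$ on $C$. Then $\alpha=-\bar\partial\phi$, which contradicts $[\alpha]\ne0$.
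\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion is Propositions \ref{BN1}, \ref{BN2} and \ref{length}. The universal $W^3_{10}$ is proper over $\MM_{11}$ and carries the involution $\iota:A\mapsto K-A$. Let $\mathcal W$ be the open part where $h^0(A)=4$ and one of $A$, $K-A$ is very ample. It is the union of $[\HH/PGL_4]$ and its image under $\iota$. By Proposition \ref{hilb}, it is smooth of dimension 25.

By the first assertion, $\mathcal W$ is the whole preimage of its image $\mathcal N$. Hence $\mathcal N$ is open in $\MM^3_{11,10}$, and $\mathcal W\to\mathcal N$ is finite. It is irreducible because $\HH$ is.

We check smoothness over the Kuranishi space of $C$, with local ring $(\OO,\mathfrak m)$. If $C\notin D_1$, then $\mathcal W$ consists of two smooth germs exchanged by $\iota$. Both embed in the Kuranishi space, with the same image. If $C\in D_1$, let $\OO'$ be the local ring of $\mathcal W$. Then $\OO'/\mathfrak m\OO'=\CC[t]/(t^2)$, and $\iota(t)=-t$. By Nakayama's lemma, the ring of invariants $\OO'^{\iota}$ is a quotient of $\OO$, so it is the local ring of $\mathcal N$. The cotangent space of $\OO'$ is spanned by $\mathfrak m$ and $t$. Hence $\iota$ is a reflection, $\OO'^{\iota}$ is regular, and $\OO'$ is free of rank 2 over it.
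\end{proof}

\section{The moduli space of determinantal quartics}\label{s:moduli}

\noindent
This section proves the three assertions of Theorem \ref{A} in order, and then Corollary \ref{C}.

\subsection{Stability}

\begin{prop}\label{GIT1}
If $C\notin D_1$, the quartic $Y_C$ is GIT stable.
\end{prop}
\begin{proof}
Suppose not. By the Hilbert--Mumford criterion, there are coordinates and rational weights
$$0=w_0\le w_1\le\dots\le w_4,\qquad\textstyle\sum w_i=\frac54,$$
such that every monomial in the equation $F$ of $Y_C$ has weight at least 1. The point $p=(1:0:0:0:0)$ lies on $Y_C$. We will use the following observation.
\begin{itemize}
\item[$(*)$] If the quadratic and cubic parts of the equation at a singular point are divisible by a common linear form, then the point is not of type $cA_1$ or $cA_2$.
\end{itemize}
By Propositions \ref{acm} and \ref{cubic}, there are three cases.

\medskip\noindent
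\textit{The point $p$ is smooth.} Then $w_4\ge1$, so $w_1+w_2+w_3\le\frac14$ and $F=x_4g+cx_3^4$. Observation $(*)$ applies at each of the infinitely many points of $\{x_3=x_4=g=0\}$, a contradiction.

\medskip\noindent
\textit{The point $p$ has type $cA_1$ or $cA_2$.} The quadratic part at $p$ contains a monomial other than $x_4^2$. So $w_3+w_4\ge1$ and $w_2\le\frac14$. If the quadratic part involves only $x_3,x_4$, the cubic part contains a monomial in $x_1,x_2$, whose weight is less than 1. Otherwise $w_2+w_4\ge1$, so $w_3\le\frac14$. Then both parts are divisible by $x_4$, which contradicts $(*)$.

\medskip\noindent
\textit{The point $p$ is the triple point.} Write $F=x_0f_3+f_4$ in the given coordinates. Let $u$ be the monomial valuation on the chart $x_1=1$ of $\PP^3$ with weights $w_i-w_1$. Its log discrepancy is $\frac54-4w_1$, and
$$u(f_3)\ge1-3w_1>0,\qquad u(f_4)\ge1-4w_1.$$
Here we used $w_1\le\frac5{16}$. Thus $u$ is a multiple of a divisorial valuation, its center is a linear space contained in $S$, and its log discrepancy for $(\PP^3,S+\frac14\{f_4=0\})$ is at most zero. But this pair is plt near $S$, by Lemma \ref{klt} and inversion of adjunction.
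\end{proof}

\begin{prop}\label{GIT2}
If $C\in D_1$, the branch surface $B\subset Q$ is stable under $SO_5$.
\end{prop}
\begin{proof}
Write $Q=\{x_0x_4+x_1x_3+x_2^2=0\}$. Up to conjugation, a one-parameter subgroup has weights $(-a,-b,0,b,a)$ with $a\ge b\ge0$ and $a>0$. On the chart $x_0=1$ it defines the monomial valuation with weights $(a-b,a,a+b)$, whose log discrepancy is $3a$. If all terms of the equation of $B$ had non-negative weight, this valuation would take a value at least $4a$ on $B$. That is impossible, since $(Q,B)$ is log canonical.
\end{proof}

\subsection{The Torelli theorem}

\begin{theorem}\label{torelli}
Let $C,C'\in\HH$. Then $Y_C\cong Y_{C'}$ if and only if $C\cong C'$.
\end{theorem}
\begin{proof}
Suppose that $C\cong C'$. By Theorem \ref{B}, either the two curves are projectively equivalent, or $C'$ is the image of $C$ under $K-L\ne L$. In the second case $C\notin D_1$. Also $C\notin D_2$, since otherwise $C'$ would lie on a quadric by Lemma \ref{quadric}. So $C$ is ACM and Proposition \ref{dual} applies.

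Suppose that $Y_C\cong Y_{C'}$. If this threefold has a triple point, both curves are in $D_2$. The lines through the triple point are parametrized by $\Gamma$, and $C$ is its only irrational component. Hence $C\cong C'$.

Otherwise the blow-ups $X$ and $X'$ are crepant resolutions of the same threefold, so they are isomorphic in codimension one \cite[Cor. 3.54]{KM}. Let $U$ be a common open subset whose complements have dimension at most one. Then $H^3_c(U,\ZZ)\to H^3(X,\ZZ)$ is onto and $H^3(X,\ZZ)\to H^3(U,\ZZ)$ is injective. So $U$ determines the Hodge structure $H^3(X,\ZZ)$ together with its intersection form, and likewise for $X'$. The intermediate Jacobians of $X$ and $X'$ are the principally polarized Jacobians of $C$ and $C'$ \cite[\S3]{CG}. The Torelli theorem for curves gives $C\cong C'$.
\end{proof}

\subsection{The open immersion}

\begin{lem}\label{morphism}
The assignment $C\mapsto Y_C$ is a morphism $\HH\to\Qh$.
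\end{lem}
\begin{proof}
The spaces $V=H^0(\II_C(4))$ form a vector bundle on $\HH$, which we trivialize locally. Away from $D_1$, the kernel of $\mathrm{Sym}^4V\to H^0(\OO_{\PP^3}(16))$ is one-dimensional at every point. It defines a morphism to $\PP^{69}$, with stable values by Proposition \ref{GIT1}.

Near a point of $D_1$, the anticanonical rings of the blow-ups form a flat family, by Kawamata--Viehweg vanishing. We lift generators and relations from the double quadric and complete the square. The family then has equations
$$q(x)=ty,\qquad y^2=b(x),$$
where $t$ and the coefficients of $q$ and $b$ are functions on $\HH$. After shrinking, $q$ is smooth and does not divide $b$. The zero set of $t$ is $D_1$, and where $t\ne0$ the threefold is the quartic $q^2-t^2b$.

This formula extends the map to $\PP^{69}$ across $D_1$. Since $b$ is non-zero in the normal space of the orbit $O$, the ideal of $O$ pulls back to $(t^2)$. So the map lifts to the blow-up along $O$, with value $(q,[b])$ on $D_1$. These values are stable by Proposition \ref{GIT2}.
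\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Only the last assertion remains. By Theorem \ref{B}, the variety $N$ is normal, and $\HH\to N$ is surjective and universally open. By Theorem \ref{torelli}, the morphism of Lemma \ref{morphism} factors through an injective map $N\to\Qh$. The graph of this map is closed and irreducible, and it projects bijectively onto $N$. By Zariski's main theorem the map is a morphism.

A general member of $\mathcal F$ has the form $Y_C$ \cite[Prop. 3.8]{LLV}. So the image of $N$ is dense in the strict transform of $\MM$, and the morphism lifts to $N\to\Mh$. This lift is injective and dominant, hence birational. Since $\Mh$ is normal, Zariski's main theorem shows that it is an open immersion.
\end{proof}

\begin{cor}
The semicanonical curves and the curves on cubic surfaces define two irreducible divisors in $\Mh$. The map $\Mh\to\MM$ contracts the first to a point, and it is generically injective on the second.
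\end{cor}

\subsection{Stable rationality}

\begin{proof}[Proof of Corollary \ref{C}]
Let $\mathrm{Mat}_4$ be the space of bilinear forms on $\CC^4\times\CC^4$, and let $\mathbb G=Gr(5,\mathrm{Mat}_4)$. The group $G=(PGL_4\times PGL_4)\rtimes\ZZ/2$ acts on $\mathbb G$, where $\ZZ/2$ acts by transposition. By Proposition \ref{dual} and Theorems \ref{A} and \ref{B}, the varieties $\MM$, $N$ and $\mathbb G/G$ are birational. The stabilizer of a general point of $\mathbb G$ acts faithfully on the corresponding curve. Curves of genus 11 with non-trivial automorphisms depend on at most 21 moduli, so this stabilizer is trivial.

Consider the rational map $P=\PP(\mathrm{Mat}_4^{\oplus5})\dashrightarrow\mathbb G$ that sends five matrices to their span. The quotient $P/G$ is birational to a Severi--Brauer variety over $\CC(N)$. Its Brauer class is that of the twisted form of the tautological $\PP^4$-bundle. This $\PP^4$ is a linear subvariety of a twisted form of $\PP(\mathrm{Mat}_4)=\PP^{15}$. So the class is killed by 5 and by 16, and it is trivial. Hence $P/G$ is birational to $\MM\times\PP^{24}$.

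Normalizing the first matrix to the identity shows that $P/G$ is birational to the quotient of the generically free representation $\mathrm{Mat}_4^{\oplus4}$ by
$$PGL_4\rtimes\ZZ/2\cong\mathrm{Aut}(\mathfrak{sl}_4)\cong\mathrm{Aut}(\mathfrak{so}_6)\cong PO_6.$$
Saltman \cite{Sal} proved that the field of $PO_n$-invariants of pairs of $n\times n$ matrices is rational when $n\equiv2\pmod4$. By the no-name lemma, quotients of generically free representations of a given group are stably birational to one another \cite{CTS}. The corollary follows.
\end{proof}

\section{K-stability}\label{s:K}

\noindent
This section proves Theorem \ref{D}. Let $h$ be an ample divisor on a klt projective variety $Z$. For a prime divisor $F$ over $Z$, let $\sfA(F)$ be its log discrepancy and $\sfS_h(F)$ its expected order of vanishing. For a closed point $p$, let $\delta_p(Z,h)$ be the infimum of $\sfA(F)/\sfS_h(F)$ over the divisors whose center contains $p$. A Fano variety is K-stable if $\delta_p(Z,-K_Z)>1$ for all $p$ \cite{Xu}.

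\medskip\noindent
We use the following case of \cite[Thm. 3.2]{AZ}. Let $E$ be a klt prime Cartier divisor, which is either a divisor on $Z$ through $p$ or the exceptional divisor of the blow-up of $p$. Let $W_{n,j}$ be the image of the restriction of $H^0(nh-jE)$ to $E$. Then
\begin{equation}\label{AZ}
\delta_p(Z,h)\ge\min\left\{\frac{\sfA(E)}{\sfS_h(E)},\ \inf_F\frac{\sfA_E(F)}{\sfS_W(F)}\right\}.
\end{equation}
Here $F$ runs over the prime divisors over $E$ whose center meets the fiber over $p$, and $\sfS_W(F)$ is the expected order of vanishing for the bigraded series $W$.

\subsection{Hyperplane sections}
The convexity argument below is modelled on the Seshadri estimate for smooth surfaces in \cite{AZ2}.

\begin{lem}\label{convex}
Let $\Delta\subset\{z\ge0\}$ be a convex body of area $2$ in the $(t,z)$-plane that contains $[0,1]\times\{0\}$. Its barycenter satisfies $\bar z\le\frac43$. If equality holds, then $\Delta$ is a triangle of height $4$ with base $[0,1]\times\{0\}$.
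\end{lem}
\begin{proof}
The width $w(z)$ of $\Delta$ is concave on its support, and $w(0)\ge1$. The function $w_0=\max\{1-z/4,0\}$ has the same integral. So $w-w_0$ is first non-negative and then non-positive. Hence $\int zw\le\int zw_0=\frac83$, with equality only if $w=w_0$.
\end{proof}

\begin{lem}\label{K3}
Let $S$ be a quartic surface, or a double cover of a smooth quadric surface branched along a quartic section. Suppose that $S$ has only $A_1$ points, and let $h$ be the hyperplane class. Then $\delta_p(S,h)>\frac34$ for every $p\in S$.
\end{lem}
\begin{proof}
Let $E\cong\PP^1$ be the exceptional curve of the blow-up of $p$, and let $m=\mathrm{mult}_pS\le2$. Then $E^2=-m$ and $\sfA(E)=2/m$. Hyperplane sections through $p$ show that $h-E$ is nef, and it is big.

For $q\in E$, let $\Delta$ be the Okounkov body of $h$ for the flag $(E,q)$ \cite[Thm. 6.4]{LM}. It has area 2, it lies in $\{0\le z\le mt\}$, and it contains the points $(0,0)$, $(1,0)$ and $(1,m)$. Its barycenter is $(\bar t,\bar z)=(\sfS_h(E),\sfS_W(q))$. Apply Lemma \ref{convex} to $\Delta$ and to its image under $(t,z)\mapsto(t,mt-z)$. We get
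$$\bar z\le\tfrac43,\qquad m\bar t-\bar z\le\tfrac43.$$
It suffices to show that $\bar z<\frac43$ for every $q$. Indeed, this gives $\bar t<\frac43\sfA(E)$, and $\bar z$ takes finitely many values as $q$ varies, so \eqref{AZ} applies.

Suppose that $\bar z=\frac43$. Then $\Delta$ is the triangle with vertices $(0,0)$, $(1,0)$ and $(4/m,4)$. The class $h-\frac4mE$ is pseudo-effective and orthogonal to $h-E$. By Zariski decomposition and the Hodge index theorem, it is numerically equivalent to an effective divisor $Z$ whose components $\gamma$ satisfy
$$E\cdot\gamma=h\cdot\gamma>0.$$
Each $\gamma$ therefore maps to a line in $\PP^3$ through the image of $p$.

For $0<\theta<1$, the negative part of $(1-\theta)(h-E)+\theta Z$ is at most $\theta Z$. Its local intersection number with $E$ at $q$ is read from the lower boundary of $\Delta$, and equals $4\theta$. Since $Z\cdot E=4$, every component of $Z$ meets $E$ at $q$ and nowhere else.

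If $S$ is a quartic, distinct lines through $p$ meet $E$ at distinct points. So $h\equiv4\ell$ on $S$ for a single line $\ell$, and $\ell^2=\frac14$. This is impossible because $2\ell$ is Cartier.

If $S$ is a double quadric, let $F_1,F_2$ be the preimages of the two lines through the image of $p$. Since $F_i^2=0$ and $h\cdot F_i=2$, the divisor $Z$ has a component in each $F_i$. If $p$ is unramified or singular, the strict transforms of $F_1$ and $F_2$ have no common point on $E$, a contradiction. Otherwise, one of the two lines is transverse to the branch curve at the image of $p$. The corresponding $F_i$ is irreducible and smooth at $p$. Its strict transform $\gamma$ has $E\cdot\gamma=1$ and $h\cdot\gamma=2$, again a contradiction.
\end{proof}

\subsection{The threefolds}

\begin{theorem}\label{Kstable}
Let $Y$ be a quartic threefold whose singular points are of type $cA_1$ or ordinary triple points, or a double cover of a smooth quadric threefold branched along a quartic section with only $cA_1$ points. Then $Y$ is K-stable.
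\end{theorem}
\begin{proof}
Set $h=-K_Y$. Suppose first that $p\in Y$ is not a triple point. A general $S\in|h|$ through $p$ has only $A_1$ points. At $p$ this follows from the rank condition, and elsewhere from Bertini's theorem. We have $\sfS_h(S)=\frac14$ and $W_{n,j}=H^0(S,(n-j)h)$, so $\sfS_W=\frac34\sfS_{h|_S}$. By \eqref{AZ} and Lemma \ref{K3},
$$\delta_p(Y,h)\ge\min\{4,\tfrac43\delta_p(S,h)\}>1.$$

Now let $p$ be an ordinary triple point, and write $Y=\{x_0f_3+f_4=0\}$. The blow-up of $Y$ at $p$ is the blow-up of $\PP^3$ along $\Gamma=\{f_3=f_4=0\}$. Its exceptional divisor over $p$ is the smooth cubic $S=\{f_3=0\}$, and $\sfA(S)=1$. If $H$ is the hyperplane class of $\PP^3$ and $G$ is the exceptional divisor over $\Gamma$, then
$$nh-jS=(4n-3j)H+(j-n)G.$$
It follows that $W_{n,j}$ is the system $|\OO_S(j)|$ for $j\le n$, and $(j-n)\Gamma+|\OO_S(4n-3j)|$ for $n\le j\le\frac43n$.

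Put $a(t)=\min\{t,4-3t\}$. The ratio $t=j/n$ has limiting distribution $\frac94a(t)^2dt$ on $[0,\frac43]$. The averages of $t$, $a(t)$ and $\max\{t-1,0\}$ are $\frac56$, $\frac34$ and $\frac1{48}$. Hence
$$\sfS_h(S)=\tfrac56,\qquad\sfS_W(F)=\tfrac34\sfS_{-K_S}(F)+\tfrac1{48}\,\mathrm{ord}_F\Gamma.$$
A smooth cubic surface has $\delta\ge\frac32$ \cite[Cor. 4.15]{AZ}. Since $\Gamma$ has degree 12, it has multiplicity at most 12 at every point, so $\mathrm{ord}_F\Gamma\le12\,\sfA_S(F)$. Therefore $\sfS_W(F)\le\frac34\sfA_S(F)$, and \eqref{AZ} gives $\delta_p(Y,h)\ge\frac65$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The first assertion follows from Theorem \ref{Kstable} and Propositions \ref{acm}, \ref{semi} and \ref{cubic}. The divisor $D_2$ is irreducible and contains curves on smooth cubics \cite[\S5]{LLV}. So the curves on singular cubics form a closed subset of codimension at least two.

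The families in the proof of Lemma \ref{morphism} give a morphism from the complement of this subset in $\HH$ to the K-moduli space \cite{Xu}. By Theorem \ref{torelli}, its fibers are those of $\HH\to N$. We conclude as in the proof of Theorem \ref{A}.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[AZ1]{AZ} H. Abban and Z. Zhuang, \textit{K-stability of Fano varieties via admissible flags}, Forum Math. Pi 10 (2022), e15.

\bibitem[AZ2]{AZ2} H. Abban and Z. Zhuang, \textit{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. 172 (2023).

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \textit{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[Bei]{Bei} A. Beilinson, \textit{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[BL]{BL} J. Blanc and S. Lamy, \textit{Weak Fano threefolds obtained by blowing-up a space curve and construction of Sarkisov links}, Proc. Lond. Math. Soc. 105 (2012).

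\bibitem[BW]{BW} J. W. Bruce and C. T. C. Wall, \textit{On the classification of cubic surfaces}, J. London Math. Soc. 19 (1979).

\bibitem[CG]{CG} H. Clemens and P. Griffiths, \textit{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \textit{The rationality problem for fields of invariants under linear algebraic groups}, arXiv:math/0507154.

\bibitem[Der]{Der} R. Dervan, \textit{On K-stability of finite covers}, Bull. Lond. Math. Soc. 48 (2016).

\bibitem[DM]{DM} R. Donagi and D. Morrison, \textit{Linear systems on K3-sections}, J. Differential Geom. 29 (1989).

\bibitem[Fuj]{Fuj} K. Fujita, \textit{K-stability of Fano manifolds with not small alpha invariants}, J. Inst. Math. Jussieu 18 (2019).

\bibitem[Hac]{Hac} P. Hacking, \textit{Compact moduli of plane curves}, Duke Math. J. 124 (2004).

\bibitem[Kee]{Keem} C. Keem, \textit{On the Hilbert scheme of linearly normal curves in $\PP^r$ with small index of speciality}, arXiv:2103.16321.

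\bibitem[KS]{KS} H. Keneshlou and F.-O. Schreyer, \textit{The unirational components of the strata of genus 11 curves with several pencils of degree 6 in $\MM_{11}$}, arXiv:1903.00254.

\bibitem[Kir]{Kir} F. Kirwan, \textit{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. 122 (1985).

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Laz]{Laz} R. Lazarsfeld, \textit{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986).

\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \textit{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[LLV]{LLV} M. Leal, C. Lozano Huerta and M. Vite, \textit{Explicit birational geometry of determinantal quartic 3-folds}, arXiv:2504.14461.

\bibitem[Mig]{Mig} J. Migliore, \textit{Introduction to liaison theory and deficiency modules}, Birkh\"auser, 1998.

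\bibitem[OSS]{OSS} C. Okonek, M. Schneider and H. Spindler, \textit{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem[Par]{Park} S. G. Park, \textit{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.

\bibitem[Rch]{Rei} Z. Reichstein, \textit{Stability and equivariant maps}, Invent. Math. 96 (1989).

\bibitem[Rdr]{Reider} I. Reider, \textit{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988).

\bibitem[Sal]{Sal} D. Saltman, \textit{Invariant fields of symplectic and orthogonal groups}, J. Algebra 258 (2002); arXiv:math/0102226.

\bibitem[Vit]{Vite} M. Vite, \textit{Liaison theory and the birational geometry of the Hilbert scheme of curves in $\PP^3$}, arXiv:2302.06694.

\bibitem[Xu]{Xu} C. Xu, \textit{K-stability of Fano varieties}, Cambridge Univ. Press, 2025.

\end{thebibliography}
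\end{document}
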